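\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[A three-point proof of a sparse bound]
{A three-point proof of the sparse bound for Rubio de Francia's square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sparse bound of Garg, Roncal and Shrivastava for
the Littlewood--Paley square function of an arbitrary family of intervals with
bounded overlap. We prove it in the stronger pointwise form, with an explicit
constant. The proof uses only Plancherel's theorem, the weak $(1,1)$ bound for
the Hardy--Littlewood maximal function, Lebesgue differentiation, and the
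inequality $|p(0)|\le 2|p(t)|+|p(2t)|$ for a linear combination $p$ of two
characters.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(s)=e^{2\pi i s}$ and $\widehat f(\xi)=\int f(y)e(-y\xi)\,dy$. For an
interval $\omega$, define $S_\omega$ on $L^2(\R)$ by
$\widehat{S_\omega f}=\one_\omega\widehat f$. Let $(\omega_k)$ be a finite or
countable family of intervals with $\sum_k\one_{\omega_k}\le B$. Rubio de
Francia's square function is
\[
Tf=\Big(\sum_k|S_{\omega_k}f|^2\Big)^{1/2}.
\]
It satisfies $T(v\pm w)\le Tv+Tw$ and, by Plancherel's theorem,
\begin{equation}\label{eq:L2}
\|Tv\|_2\le\sqrt B\,\|v\|_2 .
\end{equation}

For a bounded interval $I$, let $3I$ be its concentric triple, and put
$\avg{f}_{q,I}=(|I|^{-1}\int_I|f|^q)^{1/q}$ and $\avg{f}_I=\avg{f}_{1,I}$.
A family of intervals is \emph{$\eta$-sparse} if its members $I$ contain
pairwise disjoint measurable sets $E_I$ with $|E_I|\ge\eta|I|$.

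\begin{theorem}\label{thm:main}
For every compactly supported $f\in L^2(\R)$ there is a $\frac12$-sparse family
$\mathcal F$ of intervals such that
\begin{equation}\label{eq:pointwise}
Tf\le125\sqrt B\sum_{Q\in\mathcal F}\avg{f}_{2,3Q}\one_Q
\qquad\text{almost everywhere.}
\end{equation}
The family $\mathcal S=\{3Q:Q\in\mathcal F\}$ is $\frac16$-sparse, and for every
sequence $\vec g=(g_k)$ of measurable functions, with
$|\vec g|=(\sum_k|g_k|^2)^{1/2}$,
\begin{equation}\label{eq:form}
\sum_k\int_\R|S_{\omega_k}f|\,|g_k|
\le125\sqrt B\sum_{I\in\mathcal S}|I|\,\avg{f}_{2,I}\,\avg{|\vec g|}_I .
\end{equation}
\end{theorem}

\subsection*{Previous results}
Rubio de Francia \cite{RdF} proved that $T$ is bounded on $L^p$ for
$2\le p<\infty$. The main theorem of Garg, Roncal and Shrivastava
\cite[Theorem 1.3]{GRS} bounds $|\sum_k\int (S_{\omega_k}f)\,g_k|$ by a constant
times the sum on the right of \eqref{eq:form}, for $f,g_k\in C_0^\infty(\R)$ and
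a $\frac16$-sparse family depending on $f$ and $\vec g$. It is therefore
contained in Theorem~\ref{thm:main}. Their proof takes a Whitney decomposition of
each $\omega_k$ and passes to a wave packet model. It then combines the vectorial
tree and size estimates of Benea \cite{Be} with the stopping argument of Culiuc,
Di Plinio and Ou \cite{CDO}.

Pointwise sparse domination of $T$, for disjoint intervals and with unspecified
constants, is due to Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal
\cite[Theorem A]{DFPR}. Theirs is the simplest earlier proof that we know, and it
is the result used in the recent papers \cite{F,GL}. It avoids vector-valued
time-frequency analysis, and relies instead on scalar time-frequency analysis,
local orthogonality, and sparse bounds for balayages of Carleson sequences. That
paper also treats more general multipliers and a smooth square function, which we
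do not consider.

\subsection*{What is new}
Our contribution is the proof, and specifically Lemma~\ref{lem:mean}. This is a
mean value inequality for $T$ that follows from two algebraic identities. They
concern one frequency interval at a time, whatever its length. Thus we never
decompose or smooth the multipliers, and there are no wave packets, no
almost-orthogonality estimates and no Littlewood--Paley theory. The overlap
condition enters only through \eqref{eq:L2}.

Apart from \eqref{eq:L2}, we use only three textbook facts about the uncentered
maximal function $Mh(x)=\sup_{I\ni x}\avg{h}_I$ of $h\in L^1(\R)$:
\begin{equation}\label{eq:M}
\{Mh>s\}\text{ is open},\qquad
|\{Mh>s\}|\le\frac2s\,\|h\|_1,\qquad
|h|\le Mh\ \text{ a.e.}
\end{equation}

Each of the two identities is classical. The first says that the commutator of
$S_\omega$ with multiplication by the variable has rank two; this is the
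``integrable'' form of the sine kernel, as in \cite{IIKS}. The second is the
linear recurrence satisfied by an exponential sum, as used in Tur\'an's method
\cite{Tu}. We have not seen them applied to this problem.
Lemma~\ref{lem:mean} plays the role of Cotlar's inequality for singular
integrals. The recursion in Section~\ref{sec:proof} is that of Lerner \cite{Le},
which builds on Lacey \cite{La}. We run it on the components of an open set, so
no dyadic grid is needed.

\section{A mean value inequality}

\begin{lemma}\label{lem:mean}
Let $P$ be a bounded open interval, and let $\varphi\in L^2(\R)$ have compact
support and vanish on $P$. For $x\in P$ put $u_x(y)=\varphi(y)/(y-x)$. Then, for
almost every $x\in P$,
\begin{equation}\label{eq:mean}
T\varphi(x)\le5\,\avg{T\varphi}_P+5\,|P|\,\avg{Tu_x}_P .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that each $\omega_k$ is bounded. If $\omega$ has endpoints
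$a\le b$, then
\[
S_\omega v(t)=\int_\R\frac{e(b(t-y))-e(a(t-y))}{2\pi i\,(t-y)}\,v(y)\,dy
\]
is defined for every $t$, and we prove \eqref{eq:mean} for every $x\in P$. By
translation we may take $x=0$. Then $u=u_0$ is a compactly supported $L^2$
function with $\varphi(y)=y\,u(y)$. In the difference below, the factor $y-t$
cancels the denominator of the kernel:
\[
p_\omega(t):=S_\omega\varphi(t)-t\,S_\omega u(t)
=\frac{\widehat u(a)\,e(at)-\widehat u(b)\,e(bt)}{2\pi i}.
\]
Both $p(t)=e(at)$ and $p(t)=e(bt)$ satisfy the identity
\[
e(at)e(bt)\,p(0)=\big(e(at)+e(bt)\big)\,p(t)-p(2t).
\]
By linearity so does $p_\omega$. Replacing $t$ by $t/2$, we obtain the
three-point inequality
\begin{equation}\label{eq:three}
|p_\omega(0)|\le2\,|p_\omega(t/2)|+|p_\omega(t)|\qquad(t\in\R).
\end{equation}
Hence $F=(\sum_k|p_{\omega_k}|^2)^{1/2}$ satisfies $F(0)\le2F(t/2)+F(t)$.
Average this over $t\in P$. Since $0\in P$, we have
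$\int_PF(t/2)\,dt\le2\int_PF$, and so $F(0)\le5\avg{F}_P$. This gives
\eqref{eq:mean}, because $F(0)=T\varphi(0)$ and $F\le T\varphi+|P|\,Tu$ on $P$.

If some $\omega_k$ is unbounded, apply the above to the square functions $T_n$
of the intervals $\omega_k\cap[-n,n]$. By Plancherel's theorem, $T_nv\to Tv$ in
$L^2$ for every $v\in L^2$. So the right side of \eqref{eq:mean} converges for
every $x\in P$, and the left side converges a.e.\ along a subsequence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section we replace $T$ by $T/\sqrt B$, so that $\|Tv\|_2\le\|v\|_2$.
Lemma~\ref{lem:mean} is unaffected. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\avg{Tv}_P\le|P|^{-1/2}\|v\|_2
\end{equation}
for every bounded interval $P$. Fix $f$, and write $f_Q=f\one_{3Q}$.

\begin{lemma}\label{lem:step}
Every bounded open interval $Q$ contains disjoint open intervals $P$, called its
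children, such that $\sum_P|P|\le\frac12|Q|$ and
\begin{equation}\label{eq:step}
Tf_Q\le125\,\avg{f}_{2,3Q}+\sum_P\one_P\,Tf_P\qquad\text{a.e.\ on }Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=5\avg{f}_{2,3Q}$. If $\lambda=0$, no children are needed.
Otherwise put
\[
h=|f_Q|^2+(Tf_Q)^2,\qquad U=\{x\in Q:Mh(x)>\lambda^2\}.
\]
We have $\|h\|_1\le2\|f_Q\|_2^2=\frac6{25}\lambda^2|Q|$. By \eqref{eq:M}, the set
$U$ is open, $|U|\le\frac{12}{25}|Q|$, and $Tf_Q\le\lambda$ a.e.\ on
$Q\setminus U$. Let the children be the components of $U$. It remains to prove
\eqref{eq:step} on each child $P$.

Since $P\ne Q$, some endpoint $z$ of $P$ lies in $Q$. As $P$ is a component of
$U$, we have $z\notin U$, that is, $Mh(z)\le\lambda^2$. Therefore
\begin{equation}\label{eq:good}
\avg{h}_J\le\lambda^2\qquad\text{for every bounded interval }J\supset P.
\end{equation}

Let $r=|P|$. Since $3P\subset3Q$, the function $\varphi=f_Q-f_P$ equals
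$f\one_{3Q\setminus3P}$. We estimate the two terms in \eqref{eq:mean} for this
$\varphi$. First, by \eqref{eq:CS} and \eqref{eq:good},
\[
\avg{T\varphi}_P\le\avg{Tf_Q}_P+\avg{Tf_P}_P
\le\avg{h}_P^{1/2}+\big(3\avg{h}_{3P}\big)^{1/2}\le3\lambda .
\]
Next, let $x\in P$. Then $\varphi$ vanishes on $(x-r,x+r)$, and
$(x-s,x+s)\supset P$ for $s\ge r$. Writing
$|y-x|^{-2}=\int_{|y-x|}^\infty2s^{-3}\,ds$ and using \eqref{eq:good}, we get
\[
\|u_x\|_2^2\le\int_{|y-x|\ge r}\frac{h(y)}{|y-x|^2}\,dy
\le\int_r^\infty\frac2{s^3}\Big(\int_{x-s}^{x+s}h\Big)\,ds
\le\frac{4\lambda^2}r .
\]
By \eqref{eq:CS}, $r\avg{Tu_x}_P\le2\lambda$. Lemma~\ref{lem:mean} now gives
$T\varphi\le15\lambda+10\lambda$ a.e.\ on $P$. Hence $Tf_Q\le25\lambda+Tf_P$
a.e.\ on $P$, which is \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $R$ with $\operatorname{supp}f\subset(-R,R)$. Let $\mathcal F_0$ consist
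of $(-R,R)$ and the intervals $\pm(3^jR,3^{j+1}R)$, $j\ge0$. These intervals are
disjoint and cover $\R$ up to a countable set. The triple of each contains
$(-R,R)$, so $f_Q=f$ for all $Q\in\mathcal F_0$.

Let $\mathcal F_{n+1}$ consist of the children of the members of $\mathcal F_n$,
and let $\mathcal F=\bigcup_n\mathcal F_n$. This family is countable. By
\eqref{eq:step} and induction on $n$,
\[
Tf\le125\sum_{m<n}\,\sum_{Q\in\mathcal F_m}\avg{f}_{2,3Q}\one_Q
+\sum_{P\in\mathcal F_n}\one_P\,Tf_P\qquad\text{a.e.}
\]
The sets $\bigcup_{P\in\mathcal F_n}P$ decrease with $n$ and occupy at most a
fraction $2^{-n}$ of each member of $\mathcal F_0$. So at almost every point the
last sum vanishes for large $n$. Restoring the factor $\sqrt B$ gives
\eqref{eq:pointwise}.

For $Q\in\mathcal F$, let $E_Q$ be $Q$ with its children removed. These sets are
pairwise disjoint, and $|E_Q|\ge\frac12|Q|=\frac16|3Q|$. Thus $\mathcal F$ is
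$\frac12$-sparse and $\mathcal S$ is $\frac16$-sparse. Finally, by the
Cauchy--Schwarz inequality in $k$ and \eqref{eq:pointwise}, the left side of
\eqref{eq:form} is at most
\[
125\sqrt B\sum_{Q\in\mathcal F}\avg{f}_{2,3Q}\int_Q|\vec g|
\le125\sqrt B\sum_{I\in\mathcal S}|I|\,\avg{f}_{2,I}\,\avg{|\vec g|}_I .
\qedhere
\]
\end{proof}

\section{Two by-products}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection*{Rubio de Francia's inequality}
We did not use the $L^p$ inequality of \cite{RdF}, so the argument also reproves
it. For $g\ge0$, \eqref{eq:pointwise} and $|Q|\le2|E_Q|$ give
\[
\int Tf\cdot g\le250\sqrt B\sum_{Q\in\mathcal F}|E_Q|\,\avg{f}_{2,3Q}\avg{g}_Q
\le250\sqrt B\int M(|f|^2)^{1/2}\,Mg .
\]
For $2<p<\infty$, H\"older's inequality and duality then yield
\[
\|Tf\|_p\le250\sqrt B\;\|M\|_{L^{p/2}\to L^{p/2}}^{1/2}\,
\|M\|_{L^{p'}\to L^{p'}}\,\|f\|_p .
\]
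The constant is $O(p)$ as $p\to\infty$.

\subsection*{Other norms of Fourier projections}
Orthogonality was used only to obtain \eqref{eq:L2}, and any other Lebesgue space
bound serves as well.

\begin{proposition}\label{prop:general}
Let $1<q<\infty$ and $1\le\rho<\infty$. Let $\mathfrak C$ be a collection of
finite or countable families of bounded intervals, and put
\[
Vf(x)=\sup_{\Omega\in\mathfrak C}
\Big(\sum_{\omega\in\Omega}|S_\omega f(x)|^\rho\Big)^{1/\rho}.
\]
Suppose that $\|Vf\|_q\le A\|f\|_q$ for all compactly supported $f\in L^q(\R)$.
Then for each such $f$ there is a $\frac12$-sparse family $\mathcal F$ with
$Vf\le C_qA\sum_{Q\in\mathcal F}\avg{f}_{q,3Q}\one_Q$ a.e., where $C_q$ depends
only on $q$.
\end{proposition}

\begin{proof}
The function $Vf$ is lower semicontinuous, hence measurable, and $V$ is
sublinear. The proof of \eqref{eq:three} needs only that $u$ be integrable and
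compactly supported. That inequality survives taking $\ell^\rho$ norms and
suprema, so Lemma~\ref{lem:mean} holds for $V$ and $\varphi\in L^q$.

Normalize $A=1$, so that $\avg{Vv}_P\le|P|^{-1/q}\|v\|_q$. In the proof of
Lemma~\ref{lem:step}, take
\[
\lambda=25^{1/q}\avg{f}_{q,3Q},\qquad h=|f_Q|^q+(Vf_Q)^q,\qquad
U=\{x\in Q:Mh(x)>\lambda^q\}.
\]
Again $|U|\le\frac{12}{25}|Q|$ and $Vf_Q\le\lambda$ a.e.\ on $Q\setminus U$, and
\eqref{eq:good} holds with $\lambda^q$ in place of $\lambda^2$. The two estimates
on a child $P$ become
\[
\avg{V\varphi}_P\le(1+3^{1/q})\lambda,\qquad
\|u_x\|_q^q\le\int_r^\infty\frac q{s^{q+1}}\,2s\lambda^q\,ds
=2q'\lambda^qr^{1-q}.
\]
The second gives $r\avg{Vu_x}_P\le(2q')^{1/q}\lambda$. So \eqref{eq:step} holds
for $V$, with $L^q$ averages and the constant
$C_q=5\cdot25^{1/q}\big(1+3^{1/q}+(2q')^{1/q}\big)$. The iteration is unchanged.
\end{proof}

For example, let $\mathfrak C$ consist of all families
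$\{[\xi_{j-1},\xi_j]\}_{j=1}^N$ with $N\ge1$ and $\xi_0<\dots<\xi_N$. Then $V$ is
the variational Carleson operator. Oberlin, Seeger, Tao, Thiele and Wright
\cite{OSTTW} proved that it is bounded on $L^q(\R)$ when $\rho>2$ and
$\rho'<q<\infty$. By Proposition~\ref{prop:general}, the statement of their
theorem already implies, in pointwise form, the sparse bound for this operator
proved by Di Plinio, Do and Uraltsev \cite{DDU}.

\end{document}
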